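\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ssmT}{s^T_{\mathrm{SM}}}
\newcommand{\tZ}{\widetilde{Z}}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\SL}{SL}

\title[A short proof of Su's formula]{A short proof of Su's formula for multiplying Chern classes of Schubert cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Su \cite{S19} expressed the structure constants of the equivariant Segre--Schwartz--MacPherson (SSM) classes of Schubert cells as sums over pairs of subwords. We give a short proof that starts from the definition of these classes. Expanding a product of two SSM classes in the translate of the SSM basis by a simple reflection gives a four-term recursion, and the formula is its iteration. The same proof covers non-reduced words and partial flag varieties.
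\end{abstract}
\maketitle

\section{Introduction}
The Segre--Schwartz--MacPherson (SSM) classes of the Schubert cells deform the Schubert basis of the equivariant cohomology of a flag variety $G/B$. Goldin and Knutson \cite{GK19} wrote the structure constants of the Schubert basis as sums over pairs of subwords of a reduced word, and Su \cite{S19} found the corresponding formula for the SSM classes.

We know of two proofs of Su's formula. The original one transfers the problem to a Bott--Samelson variety. For this it uses the Hecke action on Chern--Schwartz--MacPherson (CSM) classes \cite{AM16} and the duality between CSM and SSM classes \cite{AMSS17}. It then computes the localizations and the structure constants of an auxiliary dual basis by two inductions, each with several cases.

The second proof, by Goldin and Zhong \cite{GZ20}, is algebraic, and is the closest to ours. They prove a Leibniz rule for products of generalized Demazure operators, read it as a coproduct formula in a twisted group algebra, and dualize. Su's formula follows once the resulting dual basis is matched with the stable basis of $T^*(G/B)$, and the latter with the SSM classes. Their method also treats other oriented cohomology theories, which we do not consider.

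This note gives a direct proof. Write $\sigma_u:=\ssmT(Y(u)^\circ)$ for the SSM class of the opposite Schubert cell $Y(u)^\circ=B^-uB/B$, where $u$ lies in the Weyl group $W$. The structure constants $c_{u,v}^w$ belong to $\bbK:=\Frac H_T^*(\pt)$ and are defined by
\begin{equation}\label{equ:structure}
\sigma_u\sigma_v=\sum_{w\in W}c_{u,v}^w\,\sigma_w .
\end{equation}
Each simple root $\alpha$ gives operators on $\bbK$,
\[
\partial_\alpha:=\frac1\alpha(1-s_\alpha),\qquad T_\alpha^\vee:=\partial_\alpha+s_\alpha .
\]

\begin{thm}\label{thm:main}
Let $u,v,w\in W$, and let $Q$ be any word in the simple reflections with product $w$. Then
\begin{equation}\label{equ:main}
c_{u,v}^w=\sum_{\substack{R,S\subset Q,\\ \prod R=u,\ \prod S=v}}
\left(\prod_{q\in Q}\frac{\alpha_q^{[q\in R\cap S]}}{1+\alpha_q}\,s_q\,(-T^\vee_q)^{[q\notin R\cup S]}\right)\cdot 1 .
\end{equation}
Here a bracketed statement stands for $1$ when it holds and for $0$ when it fails.
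\end{thm}

For reduced $Q$ this is \cite[Theorem 1.1]{S19}. Our proof uses the left action of $s=s_\alpha$ on equivariant cohomology, which is a ring automorphism, and the relation
\[
(1+\alpha)\,\sigma_u=s(\sigma_u)+\alpha\,s(\sigma_{su}).
\]
We substitute this relation into both sides of Equation \eqref{equ:structure} and compare coefficients. The result is a recursion with four terms, which match the four ways in which the first letter of $Q$ can lie or not lie in $R$ and in $S$. No dual basis, coproduct, braid relation for Hecke operators or stable envelope is needed. Resolutions of Schubert varieties enter only through their existence.

The relation itself is known. It is the left Demazure--Lusztig recursion of Mihalcea, Naruse and Su \cite[Theorem 4.3]{MNS22}, who deduce it from \cite{AM16}; in type A it amounts to the R-matrix recursion of \cite{RTV15}. To keep the whole argument in view, we prove it from the definition of CSM classes by a computation over $\bbP^1$. That computation adapts Brion's treatment of left divided differences \cite[Section 6]{Br97}, and is a left-handed counterpart of the argument in \cite{AM16}. The idea of obtaining a recurrence by acting on a product and comparing coefficients appears in Knutson's work on Schubert classes \cite{K03}, with right operators; see \cite[Section 3]{FGLX26} for a recent use of left operators. A recursion for the Schubert structure constants is also given in \cite{GK19}, where it is deduced from the subword formula.

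Section \ref{sec:Chern} recalls the definitions and proves the relation. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Section \ref{sec:P} treats partial flag varieties.

\subsection*{Notation}
Throughout, $G$ is a connected complex reductive group, $B$ and $B^-$ are opposite Borel subgroups, $T=B\cap B^-$, and $X=G/B$. The roots of $B$ are positive, and a weight $\lambda$ is identified with $c_1^T(\bbC_\lambda)\in H_T^*(\pt)$. The cells $Y(u)^\circ$ are the $B^-$-orbits in $X$, and $uB$ is the only $T$-fixed point of $Y(u)^\circ$. We write $Y(u)$ for the closure of the cell and $\gamma|_u$ for the restriction of a class $\gamma$ to $uB$, and we set $H_T^*(X)_{\loc}:=H_T^*(X)\otimes_{H_T^*(\pt)}\bbK$.

A subword $R\subset Q$ is any set of positions of $Q$, and $\prod R\in W$ is the ordered product of its letters. The letter in position $q$ is $s_q$, its simple root is $\alpha_q$, and $T_q^\vee:=T^\vee_{\alpha_q}$. In Equation \eqref{equ:main} the operators are composed with the first letter of $Q$ on the left, and elements of $\bbK$ act by multiplication.

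\section{Chern classes of Schubert cells}\label{sec:Chern}
This section defines the classes $\sigma_u$ and computes the effect of a simple reflection on them.

\subsection{Preliminaries}\label{sec:prelim}
The equivariant MacPherson transformation \cite{M74}, \cite[Theorem 1.1]{O06} is an additive map $c_*^T$ from $T$-invariant constructible functions on $X$ to $H_T^*(X)$. We use one property of it, which combines functoriality and normalization. If $f:Z\to X$ is a $T$-equivariant morphism from a smooth projective variety, then
\begin{equation}\label{equ:macpherson}
c_*^T(f_*\one_Z)=f_*\,c^T(TZ),\qquad\text{where }(f_*\one_Z)(x):=\chi(f^{-1}(x)).
\end{equation}
Here $\chi$ is the Euler characteristic and $c^T$ is the total equivariant Chern class. The CSM class of $Y(u)^\circ$ is $c_*^T(\one_{Y(u)^\circ})$, and its SSM class is
\[
\sigma_u:=\frac{c_*^T(\one_{Y(u)^\circ})}{c^T(TX)}\in H_T^*(X)_{\loc}.
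\]

Each $Y(u)$ has a $B^-$-equivariant projective resolution $f:Z\to Y(u)\subset X$, see \cite{D74}. The function $f_*\one_Z$ is $B^-$-invariant, equals $1$ on $Y(u)^\circ$, and vanishes outside $Y(u)$. By induction on the dimension:
\begin{itemize}
\item[$(*)$] $\one_{Y(u)^\circ}$ is an integer combination of functions $f_*\one_Z$, where $Z$ is a smooth projective $B^-$-variety and $f:Z\to X$ is $B^-$-equivariant with image in $Y(u)$.
\end{itemize}
For $u\neq\id$ the variety $Y(u)$ misses the base point, so $\sigma_u|_{\id}=0$ by $(*)$ and Equation \eqref{equ:macpherson}. Since $\sum_u\sigma_u=1$, we get
\begin{equation}\label{equ:base}
\sigma_u|_{\id}=\delta_{u,\id}.
\end{equation}

\subsection{The left action of a simple reflection}
Fix a simple root $\alpha$ and a lift $\dot s\in N_G(T)$ of $s=s_\alpha$. Let $P_\alpha^-$ be the minimal parabolic subgroup generated by $B^-$ and $\dot s$. On any smooth projective $P_\alpha^-$-variety $M$, translation by $\dot s$ normalizes the $T$-action. It therefore induces a ring automorphism of $H_T^*(M)$, again denoted by $s$, which is an involution because $\dot s^2\in T$. By transport of structure, $s$ acts on scalars by the usual reflection, fixes $c^T(TM)$, sends the class of a $T$-stable subvariety $Z$ to $[\dot sZ]$, and commutes with $P_\alpha^-$-equivariant pushforwards.

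\begin{lem}\label{lem:left}
For every $u\in W$,
\[
(1+\alpha)\,\sigma_u=s(\sigma_u)+\alpha\,s(\sigma_{su}).
\]
\end{lem}

\begin{proof}
The line $\bbP^1=P_\alpha^-/B^-$ has two $T$-fixed points, $0=B^-$ and $\infty=\dot sB^-$, with tangent weights $\alpha$ and $-\alpha$. Restriction to these points shows that $[0]-[\infty]=\alpha$ in $H_T^*(\bbP^1)$. For a $B^-$-invariant function $\varphi:X\to\bbZ$, define another $B^-$-invariant function by integrating with respect to the Euler characteristic:
\[
(A\varphi)(x):=\int_{pB^-\in\bbP^1}\varphi(p^{-1}x)\,d\chi .
\]
If $x=wB$, the integrand is constant on the $T$-orbit $\bbP^1\setminus\{0,\infty\}$, whose Euler characteristic is zero. So $(A\varphi)(wB)=\varphi(wB)+\varphi(swB)$. A $B^-$-invariant function is determined by its values at the fixed points, and hence
\begin{equation}\label{equ:functions}
A\one_{Y(u)^\circ}=\one_{Y(u)^\circ}+\one_{Y(su)^\circ}.
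\end{equation}

Next we show that
\begin{equation}\label{equ:classes}
\alpha\,c_*^T(A\varphi)=(1-s)\bigl((1+\alpha)\,c_*^T(\varphi)\bigr).
\end{equation}
Both sides are additive, so we may take $\varphi=f_*\one_Z$ as in $(*)$. The bundle $\tZ:=P_\alpha^-\times_{B^-}Z$ over $\bbP^1$ is a smooth projective $P^-_\alpha$-variety, with the equivariant map $g:\tZ\to X$, $[p,z]\mapsto pf(z)$. The fiber of $g^{-1}(x)\to\bbP^1$ over $pB^-$ is $f^{-1}(p^{-1}x)$, so $g_*\one_{\tZ}=A\varphi$.

Let $j:Z\hookrightarrow\tZ$ be the fiber over $0$. Its normal bundle is trivial of weight $\alpha$, and $gj=f$. Pulling back $[0]-[\infty]=\alpha$ gives $(1-s)[Z]=\alpha$. Since $s$ fixes $c^T(T\tZ)$,
\[
\alpha\,c^T(T\tZ)=(1-s)\bigl([Z]\,c^T(T\tZ)\bigr)=(1-s)\,j_*\bigl((1+\alpha)\,c^T(TZ)\bigr).
\]
Applying $g_*$ and using Equation \eqref{equ:macpherson} proves Equation \eqref{equ:classes}.

Now put $\varphi=\one_{Y(u)^\circ}$ in Equation \eqref{equ:classes}, use Equation \eqref{equ:functions}, and divide by the $s$-invariant class $c^T(TX)$. This gives $\alpha(\sigma_u+\sigma_{su})=(1+\alpha)\sigma_u-(1-\alpha)s(\sigma_u)$, that is,
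\begin{equation}\label{equ:inverse}
(1-\alpha)\,s(\sigma_u)=\sigma_u-\alpha\,\sigma_{su}.
\end{equation}
Applying $s$ gives the lemma.
\end{proof}

\begin{rem}\label{rem:basis}
Equation \eqref{equ:structure} presupposes the standard fact that the $\sigma_u$ form a $\bbK$-basis of $H_T^*(X)_{\loc}$. This also follows from Equation \eqref{equ:inverse}, which shows that their span is stable under all simple reflections. One cell is a point, so the span contains the class of one fixed point, and hence the classes of all $|W|$ fixed points. These form a basis by the localization theorem.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We derive a recursion for the structure constants and then iterate it.

\begin{prop}\label{prop:recursion}
For all $u,v,w\in W$ and every simple reflection $s=s_\alpha$,
\begin{equation}\label{equ:recursion}
c_{u,v}^{sw}=\frac{1}{1+\alpha}\Bigl(s(-T_\alpha^\vee)(c_{u,v}^w)+s(c_{su,v}^w)+s(c_{u,sv}^w)+\alpha\,s(c_{su,sv}^w)\Bigr).
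\end{equation}
\end{prop}

\begin{proof}
The classes $s(\sigma_w)$ form a $\bbK$-basis, because $s$ is a semilinear bijection. We expand $(1+\alpha)^2\sigma_u\sigma_v$ in this basis in two ways. Applying Lemma \ref{lem:left} to each $\sigma_w$ in Equation \eqref{equ:structure} gives
\[
(1+\alpha)^2\sigma_u\sigma_v=\sum_w(1+\alpha)\bigl(c_{u,v}^w+\alpha\,c_{u,v}^{sw}\bigr)\,s(\sigma_w).
\]
Applying it instead to $\sigma_u$ and $\sigma_v$, and using that $s$ is multiplicative, gives
\[
(1+\alpha)^2\sigma_u\sigma_v=s(\sigma_u\sigma_v)+\alpha\,s(\sigma_{su}\sigma_v)+\alpha\,s(\sigma_u\sigma_{sv})+\alpha^2s(\sigma_{su}\sigma_{sv}).
\]
Comparing the coefficients of $s(\sigma_w)$, we find
\[
(1+\alpha)\bigl(c_{u,v}^w+\alpha\,c_{u,v}^{sw}\bigr)=s(c_{u,v}^w)+\alpha\,s(c_{su,v}^w)+\alpha\,s(c_{u,sv}^w)+\alpha^2s(c_{su,sv}^w).
\]
Solving for $c_{u,v}^{sw}$ gives Equation \eqref{equ:recursion}, since as operators on $\bbK$,
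\[
\frac1\alpha\bigl(s-(1+\alpha)\bigr)=-\partial_\alpha-1=s(-T_\alpha^\vee).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on the length of $Q$, for all $u$ and $v$ at once. Restricting Equation \eqref{equ:structure} to the base point and using Equation \eqref{equ:base} gives $c_{u,v}^{\id}=\delta_{u,\id}\delta_{v,\id}$. This is the formula for the empty word.

Suppose the formula holds for a word $Q$ with product $w$, and consider the sum in Equation \eqref{equ:main} for the word $sQ$. The new first letter lies in neither of $R$ and $S$, in $R$ only, in $S$ only, or in both. Accordingly, it contributes the leftmost operator
\[
\frac{1}{1+\alpha}\,s(-T^\vee_\alpha),\qquad \frac1{1+\alpha}\,s,\qquad \frac1{1+\alpha}\,s,\qquad \frac{\alpha}{1+\alpha}\,s,
\]
and the remaining letters of $R$ and $S$ form an arbitrary pair of subwords of $Q$ with products $(u,v)$, $(su,v)$, $(u,sv)$, $(su,sv)$, respectively. By the induction hypothesis, the sum is the right hand side of Equation \eqref{equ:recursion}, which equals $c_{u,v}^{sw}$.
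\end{proof}

\begin{examp}
For $G=\SL(2,\bbC)$, Equation \eqref{equ:recursion} with $w=\id$ gives
\[
c_{\id,\id}^s=-\frac1{1+\alpha},\qquad c_{s,\id}^s=c_{\id,s}^s=\frac1{1+\alpha},\qquad c_{s,s}^s=\frac\alpha{1+\alpha}.
\]
These values agree with direct multiplication of the restrictions to the two fixed points $(\id,s)$, which are $\sigma_{\id}=\bigl(1,\frac1{1+\alpha}\bigr)$ and $\sigma_s=\bigl(0,\frac\alpha{1+\alpha}\bigr)$.
\end{examp}

\section{Parabolic case}\label{sec:P}
Let $P\supset B$ be a parabolic subgroup with Weyl group $W_P$. For cosets $a,b,d\in W/W_P$, let $c_{a,b}^d(P)$ be the structure constants of the SSM classes of the cells $B^-aP/P$ in $G/P$.

\begin{thm}\label{thm:P}
If $Q$ is any word with $\prod Q\in d$, then
\[
c_{a,b}^d(P)=\sum_{\substack{R,S\subset Q,\\ \prod R\in a,\ \prod S\in b}}
\left(\prod_{q\in Q}\frac{\alpha_q^{[q\in R\cap S]}}{1+\alpha_q}\,s_q\,(-T^\vee_q)^{[q\notin R\cup S]}\right)\cdot 1 .
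\]
\end{thm}

\begin{proof}
The $T$-fixed points of $G/P$ form the $W$-set $W/W_P$, and each $B^-$-orbit contains exactly one of them. The orbit of the base point is open, and one orbit is a point. So Sections \ref{sec:Chern} and \ref{sec:proof} apply to $X=G/P$, with the indices read as cosets. At no point did we compare the lengths of $u$ and $su$, or assume that $su\neq u$.
\end{proof}

Comparing with Theorem \ref{thm:main}, we obtain $c_{a,b}^d(P)=\sum_{u\in a,\,v\in b}c_{u,v}^w$ for every $w\in d$. When $w$ is the minimal length representative, this is the parabolic formula of \cite[Section 5]{S19}.

\end{document}
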